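# Exact key rate of decoy-state round-robin differential-phase-shift quantum key distribution with source errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decoy-state round-robin differential-phase-shift quantum key distribution (RRDPS-QKD) must work with intensities that are known only within error bounds. Existing analyses give lower bounds on its key rate. We determine the asymptotic rate exactly, for any train length, any number of intensities and any compact set of intensity errors. The main step is an exact description of Eve's optimal attacks on trains of every photon number. We prove that the rate is achievable against coherent attacks, with an explicit finite-key formula, and we give a matching attack. For multi-photon trains the result strictly improves the leakage bound of Yin et al. In a long-train example, our rate with 5% source errors is at least 14% higher than their bound gives for an error-free source.

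**Keywords:** Round-robin differential-phase-shift · Quantum key distribution · Decoy state · Source errors · Optimal attack

## 1 Introduction

Quantum key distribution (QKD) lets two parties share a key whose secrecy follows from quantum mechanics [1]. With attenuated lasers, it is usually combined with the decoy-state method [2–4].

The RRDPS-QKD protocol of Sasaki et al. [5] encodes bits on a train of $L$ pulses and extracts key from multi-photon trains as well. Its leakage bound has been sharpened several times. Zhang et al. refined the phase-error estimate [6], and Sasaki and Koashi included the observed error rate [7]. Leermakers and Škorić found the optimal attack on single-photon trains [8]. Yin et al. bounded the leakage for every photon number below $L$, with and without error monitoring [9]. To our knowledge, theirs is the best multi-photon bound that uses the error rate. Matsuura et al. obtained comparable rates without monitoring for finite keys [10], and Mizutani and Kato treated correlated sources [11].

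Real intensities deviate from their nominal values. Wang et al. introduced a decoy-state theory in which the deviations are bounded and known to Eve [12]. Mao, Wang and Zhao applied it to four-intensity RRDPS-QKD [13]. They estimated the zero-, one- and two-photon count rates separately, used the leakage bound of [5], and took no key from other trains.

Later work has improved decoy-state analysis, mainly for BB84 [14,15], and has provided general reductions of coherent attacks to single-round optimizations [16–19]. For RRDPS-QKD that optimization involves operators of dimension exponential in $L$. As far as we know, it has not been solved beyond one photon.

In this paper, we reduce it, without loss, to a convex problem in $O(k)$ real variables for $k$ photons. This gives the exact key rate with source errors. We prove security for finite keys, show that the asymptotic rate cannot be raised, and compare it with [9] and [13].

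## 2 Decoy-state RRDPS-QKD protocol with source errors

### 2.1 The protocol

Alice sends $M$ trains of $L\ge3$ pulses. She has finitely many intensity settings $x$, one of which is the signal $\mu$. A train is a *key train* with setting $\mu$ with probability $P_{\rm key}$, and a *test train* with setting $x$ with probability $P_x>0$. Its coherent pulses have equal intensities, a common uniformly random phase, and independent uniform signs $(-1)^{z_1},\dots,(-1)^{z_L}$.

Source errors are modelled as in [12,13]. If setting $x$ is chosen for train $i$, its mean photon number is $I_{i,x}$. The users know only that the vector $I_i=(I_{i,x})_x$ lies in a compact set $\Omega$, for example the box $|I_{i,x}-x|\le\delta x$.

The sequence $I_1,\dots,I_M$ is fixed before the run and is independent of the users' choices. Otherwise it is arbitrary, possibly random, and known to Eve. Attenuation of individual pulses is also covered if it is independent of the users' choices, because Eve could apply it herself. We write $p_k(y)=e^{-y}y^k/k!$.

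Bob's receiver is that of [5,10], with inefficiency and dark counts assigned to the channel. A train can cause a count only if exactly one photon arrives. The outcome is then a pair $\{j,l\}$ and a bit, with measurement operators

$$\frac{|jl,\pm\rangle\langle jl,\pm|}{2(L-1)},\qquad |jl,\pm\rangle=\frac{|j\rangle\pm|l\rangle}{\sqrt2}.\tag{1}$$

Alice's bit is $z_j\oplus z_l$.

After all transmissions, the users announce the train types, settings, counts and pairs, and both bits of each test count. This gives the count rates $Q_x$ and error rates $E_x$. They correct and verify the key bits by disclosing $\ell_{\rm EC}$ bits, a number determined by the public data. Finally they apply two-universal hashing.

The key is $\varepsilon$-secret if its joint state with Eve is within trace distance $\varepsilon$ of a uniform independent key, on average over the key length. Logarithms are to base 2, and $h$ is the binary entropy.

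### 2.2 The secure key generation rate

For $u,v\ge0$ and $w^2\le uv$, let

$$G(u,v,w)=(u+v)\left[h\!\left(\frac12+\frac{w}{u+v}\right)-h\!\left(\frac12+\frac{\sqrt{(u-v)^2+4w^2}}{2(u+v)}\right)\right],\tag{2}$$

with $G(0,0,0)=0$. This is the relative entropy $D(\Gamma\|\frac12(\Gamma+\sigma_x\Gamma\sigma_x))$ of the matrix $\Gamma=\begin{pmatrix}u&w\\w&v\end{pmatrix}$. Hence $G$ is nonnegative, convex and homogeneous, and therefore subadditive.

Let $q_k(m)$ be the probability that $k$ photons, placed independently and uniformly in $L$ pulses, leave exactly $m$ pulses with an odd photon number.

*Definition.* The set $\mathcal A_k$ consists of numbers $a_t,a'_t,b_t,b'_t\ge0$ and real $w_t$, for $0\le t\le L$, such that

$$w_t^2\le t(L-t)a_tb_t,\qquad a_{m+1}+a'_{m+1}+b_{m-1}+b'_{m-1}\le q_k(m)\quad(0\le m\le L).\tag{3}$$

Here $a_0=a'_0=a'_1=b_L=b'_L=b'_{L-1}=0$, and variables with indices out of range are zero. Put

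$$\begin{aligned}
u_t&=(L-t)(a_t+a'_t),&\alpha_t^-&=\tfrac t2a'_t,&\alpha_t^+&=(t-1)(a_t+a'_t)-\alpha_t^-,\\
v_t&=t(b_t+b'_t),&\beta_t^-&=\tfrac{L-t}2b'_t,&\beta_t^+&=(L-t-1)(b_t+b'_t)-\beta_t^-,
\end{aligned}\tag{4}$$

and

$$\begin{aligned}
Y&=\frac12\sum_t(a_t+a'_t+b_t+b'_t),\\
X&=\frac1{2(L-1)}\sum_t\Big(\alpha_t^-+\beta_t^-+\frac{u_t+v_t}2-w_t\Big),\\
H&=\frac1{2(L-1)}\Big[\sum_{t=0}^{L-2}\sum_\pm G(\beta_t^\pm,\alpha_{t+2}^\pm,0)+\sum_{t=1}^{L-1}G(u_t,v_t,w_t)\Big].
\end{aligned}\tag{5}$$

An attack on one train has a count probability, a probability of an erroneous count, and an *entropy*. The entropy is the count probability times the conditional von Neumann entropy of Alice's bit, given a count, the pair and Eve's system.

**Lemma 1.** Every point of $\mathcal A_k$ is realized by an attack on a $k$-photon train whose three quantities are $Y$, $X$ and $H$. Conversely, for every attack there is a point of $\mathcal A_k$ with the same two probabilities and no larger entropy.

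We treat decoy estimation and entropy minimization as one optimization, as is done for general protocols in [18]. For real multipliers $\lambda_x,\xi_x$, define

$$c_k(I)=\max_{\mathcal A_k}\Big[\sum_xp_k(I_x)(\lambda_xY-\xi_xX)-p_k(I_\mu)H\Big],\qquad c(\lambda,\xi)=\max_{I\in\Omega}\sum_{k\ge0}c_k(I),\tag{6}$$

$$H^*=\sup_{\lambda,\xi}\Big[\sum_xQ_x(\lambda_x-\xi_xE_x)-c(\lambda,\xi)\Big].\tag{7}$$

Each $c_k(I)$ is a convex optimization problem. Also $0\le c_k(I)\le\sum_xp_k(I_x)(|\lambda_x|+|\xi_x|)$, so Poisson tails control any truncation of the sum.

To state the key length, fix $\lambda$ and $\xi$ before the run. Give a test count with setting $x$ the score $f_i=P_{\rm key}(\lambda_x-\xi_xe_i)/P_x$, where $e_i$ is 1 for an error and 0 otherwise. All other trains have $f_i=0$. Let $N$ be the total number of counts, and set

$$\kappa=2\lceil L+\log(L^2M)\rceil,\qquad\Lambda=\max\Big\{2\kappa,\ \max_x\frac{|\lambda_x|+|\xi_x|}{P_x}\Big\}.$$

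**Theorem 1.**

(i) Fix $0<\varepsilon<1$ and $0<\theta\le1/(4\Lambda)$. A key of length

$$\ell=\Big\lfloor\sum_if_i-MP_{\rm key}\,c(\lambda,\xi)-2\theta\Lambda^2N-\frac2\theta\log\frac4\varepsilon-\log\frac{4(\kappa M^2+1)}{\varepsilon^2}-\ell_{\rm EC}\Big\rfloor\tag{8}$$

is $\varepsilon$-secret against all coherent attacks and all admissible source errors. No key is output if $\ell\le0$.

(ii) Suppose the data $(Q_x,E_x)_x$ can be produced by a mixture of single-train attacks with admissible source errors. Then there are admissible source errors and an independent, identically distributed attack that reproduce these data and have entropy exactly $H^*$ per key train. Under this attack, at most $MP_{\rm key}H^*+o(M)$ secret bits can be extracted from Alice's sifted key.

Take $\theta=1/(\Lambda\sqrt M)$, let $M\to\infty$, and then let $P_{\rm key}\to1$. With error-correction efficiency $f$, the key rate per pulse is

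$$R=\frac1L\big[H^*-fQ_\mu h(E_\mu)\big].\tag{9}$$

By part (ii), no analysis of the same data can replace $H^*$ by a larger value.

For comparison with earlier leakage bounds, define the secret fraction

$$s_k(e)=\min\{H/Y:\ \text{points of }\mathcal A_k\text{ with }Y>0,\ X\le eY\}.$$

Merging $a'_t$ into $a_t$ and $b'_t$ into $b_t$ preserves (3) and $Y$. It increases neither $X$ nor, by subadditivity, $H$. Moreover, $q_k(m)>0$ exactly when $m\le k$ and $m\equiv k$, where all congruences are modulo 2. Only this support matters for the ratio $H/Y$, since a point can be scaled down.

For $k\le L-2$, write $y_t\propto a_t$ and $y_{t+1}\propto b_t$ for $t\not\equiv k$. Then

$$s_k(e)=\min\frac1{L-1}\sum_{n=1}^{k+1}G(u_n,v_n,w_n),\qquad u_n=(L-n)y_n,\quad v_n=ny_{n+1}.\tag{10}$$

Here $(y_1,\dots,y_{k+1})$ is a probability vector, $y_{k+2}=0$, $w_n^2\le u_nv_n$, $w_n=0$ for $n\equiv k$, and

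$$\frac1{L-1}\sum_{n\not\equiv k}\Big(\frac{u_n+v_n}2-w_n\Big)\le e.\tag{11}$$

For $k=1$ this is the result of [8]. The bound of Yin et al., denoted $s_k^{\rm Y}(e)$, is obtained by replacing each $G(u_n,v_n,w_n)$ in (10) by $G(u_n,v_n,0)$ while keeping (11).

(In the arXiv text of [9], the terms $(\sqrt{u_n}-\sqrt{v_n})^2$ with $n<k$ appear in the error constraint without the factor $1/2$ implied by (11). The factor is needed: for $k=2$, the point $y_1=1$ has error rate $1/2$, not 1. We compare with the form that includes it.)

**Proposition 1.** Let $2\le k\le L-2$ and $e>0$. Then $s_k(e)\ge s_k^{\rm Y}(e)$. The inequality is strict whenever monitoring helps at all, that is, whenever $s_k(e)>s_k(1)$. This includes all sufficiently small $e>0$.

For long trains a smaller problem is useful. Let $s(p,e,\epsilon)$ be the minimum of $G(\beta,\alpha,0)+G(u,v,w)$ over nonnegative $\alpha,\beta,u,v$ of sum 1 and $w^2\le uv$, subject to

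$$\frac{u+v}2-w\le e,\qquad\alpha\le p(\alpha+u)+\epsilon,\qquad v\le p(v+\beta)+\epsilon.\tag{12}$$

**Proposition 2.** Let $\mu^U$ be the largest signal intensity in $\Omega$. Let $m$ be binomial with $L$ trials and probability $(1-e^{-2\mu^U/L})/2$. For data as in Theorem 1(ii) with $Q_\mu>0$, and any $p\in[0,1]$,

$$H^*\ge Q_\mu\,s(p,E_\mu,\epsilon),\qquad\epsilon=\frac1{2Q_\mu}\,\mathbb E\Big[\Big(\frac m{L-1}-p\Big)_+\Big].\tag{13}$$

This bound needs no decoy. By the remark on attenuation in Sect. 2.1, it therefore also covers separate errors on each pulse, provided no pulse has intensity above $\mu^U/L$.

All proofs are in the Appendix.

## 3 Analytical evaluations

We use the error rate $3.3\%$ and the efficiency $f=1.16$ of [13], so that $fh(0.033)\approx0.2427$. No simulation is involved. The numbers come from explicit inequalities and feasible points given in Sect. 5.6.

**Trains of 16 pulses.** Take $L=16$, $\delta=5\%$, signal $\mu=1.6$ and a single, brighter decoy $\nu=2.5$. For every channel, Theorem 1 gives

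$$LR\ge1.06\,Q_\mu-0.28\,Q_\nu-1.602\,Q_\mu E_\mu-fQ_\mu h(E_\mu).\tag{14}$$

Suppose that dark counts are negligible and that the overall transmittance $\eta$ is small. To first order, $Q_x=\eta x$, and (14) gives $LR\ge0.52\,\eta$.

Now grant the formula of [13] an error-free source and the true one- and two-photon count rates. With the factor $1/L$ applied to both of its terms, it gives

$$LR=\eta\mu\Big\{e^{-\mu}\big[1-h(\tfrac1{15})+\mu\big(1-h(\tfrac2{15})\big)\big]-fh(0.033)\Big\}.$$

This has a single maximum, near $\mu=0.8$, and is always below $0.164\,\eta$. Thus two intensities with 5% errors give more than three times the best rate of [13] in this regime. Much of this factor could also be gained by using the bound of [9], so we next compare with that bound directly.

**Comparison with the best previous leakage bound.** Table 1 lists two cases.

*Table 1. Secret fraction per sifted bit, before error correction, at error rate 3.3%.*

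| Case | Mao et al. [13] | Yin et al. [9] | This paper |
|---|---|---|---|
| $L=16$, two photons | $0.433$ | $\le0.778$ | $\ge0.792$ |
| $L\to\infty$, $\mu=0.106L$ | $0$ | $\le0.575$ ($\delta=0$) | $\ge0.623$ ($\delta=5\%$) |

In the second row, $\eta L\to0$ and $\log(1/\eta)=o(L)$. The bound of [9] is granted exact knowledge of all yields and error rates. After error correction it leaves at most $0.333$ bits per sifted bit, while ours leaves at least $0.380$. At the same nominal intensity, this is a gain of at least 14% despite the source errors.

## 4 Conclusions

We have determined the asymptotic key rate of decoy-state RRDPS-QKD with bounded source errors. The rate is achievable against coherent attacks and is met by an explicit family of attacks. It includes all photon numbers and needs no ordering conditions on the intensities. Its multi-photon secret fractions strictly exceed those of [9] at every positive error rate at which monitoring helps.

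Optimality refers to the protocol of Sect. 2.1, so it does not exclude gains from noisy preprocessing or two-way post-processing. The proof assumes a photon-number-resolving receiver. It does not cover errors that depend on earlier settings, or decoys whose pulse profile depends on the setting. The finite-size constants have not been optimized.

## 5 Appendix

### 5.1 Proof of Lemma 1

We use the parity registers of [5,10] and the symmetrization applied to single photons in [8].

**Attacks as states.** Store Alice's bits coherently in $L$ qubits $A$. Label their conjugate basis by subsets $S\subseteq\{1,\dots,L\}$, so that $Z_l|S\rangle=|S\triangle\{l\}\rangle$. A $k$-photon train is then described by

$$\sum_S\sqrt{q_k(|S|)\Big/\tbinom L{|S|}}\;|S\rangle|\phi_{k,S}\rangle,$$

where $|\phi_{k,S}\rangle$ has odd photon numbers exactly on $S$. These optical states are orthonormal. Hence Alice's marginal $\rho_A^{(k)}$ is diagonal and permutation invariant.

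After an attack, let $\rho$ be the unnormalized state of $A$ and Bob's one-photon space. It belongs to

$$\mathcal S_k=\{\rho\ge0:\ \mathrm{Tr}_B\,\rho\le\rho_A^{(k)}\}.$$

Conversely, any $\rho\in\mathcal S_k$ becomes an extension of $\rho_A^{(k)}$ when a vacuum term is added. All purifications of $\rho_A^{(k)}$ are related by isometries, so Eve can produce this extension and keep its purification. Holding the purification is optimal for her.

Let $\Pi_{jl}$ project on the span of $|j\rangle$ and $|l\rangle$, and put $\rho^{jl}=\Pi_{jl}\rho\Pi_{jl}/(2(L-1))$. Let $\Delta_{jl}$ be dephasing with respect to $Z_jZ_l$. By the identity of Coles [20], the entropy of the attack is

$$H(\rho)=\sum_{j<l}D(\rho^{jl}\|\Delta_{jl}\rho^{jl}).\tag{15}$$

This is a convex function of $\rho$.

**Change of basis.** Relabel $|S\rangle|j\rangle$ as $|T\rangle|j\rangle$ with $T=S\triangle\{j\}$. Then $Z_jZ_l$ maps $T$ to $T'=T\triangle\{j,l\}$ and leaves Bob's index unchanged. Its product with Bob's bit observable exchanges $|j\rangle$ and $|l\rangle$ and leaves $T$ unchanged. So the error projector is $1\otimes|jl,-\rangle\langle jl,-|$.

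**Symmetrization.** Three kinds of operation preserve $\mathcal S_k$, both probabilities and (15):

- the unitaries $|T\rangle|j\rangle\mapsto(-1)^{|T\cap U|}|T\rangle|j\rangle$, for subsets $U$;
- simultaneous permutations of the pulses and qubits;
- complex conjugation.

By convexity, averaging over them does not increase the entropy. We may therefore take $\rho=\sum_T|T\rangle\langle T|\otimes g_T$, where the matrices $g_T$ are real and permutation covariant.

Let $|\rm in\rangle$ and $|\rm out\rangle$ be the normalized uniform superpositions over $T$ and its complement. The matrix $g_T$ is invariant under permutations within these two sets. It therefore consists of a $2\times2$ block on $|\rm in\rangle,|\rm out\rangle$ and two scalar blocks, on the remaining vectors supported inside and outside $T$.

Sum over all $T$ of size $t$. Call the diagonal entries of the $2\times2$ block $a_t,b_t$, its off-diagonal entry $w_t/\sqrt{t(L-t)}$, and the traces of the scalar blocks $a'_t,b'_t$. Absent blocks give zero.

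Positivity is the first condition in (3). Since $|S|=t-1$ for $j\in T$ and $|S|=t+1$ for $j\notin T$, the marginal constraint is the second. Thus the symmetrized states correspond exactly to $\mathcal A_k$.

**Evaluation.** Restrict $g_T$ to a pair, and sum over the pairs of one type and the sets of size $t$. We omit the common factor $1/(2(L-1))$.

For pairs inside $T$, the restriction is diagonal in the basis $|jl,\pm\rangle$, with total trace $(t-1)(a_t+a'_t)$. Also

$$\sum_{\{j,l\}\subseteq T}|jl,-\rangle\langle jl,-|=\frac t2\big(1_T-|{\rm in}\rangle\langle{\rm in}|\big).$$

The two total weights are therefore $\alpha_t^\pm$. In the same way, pairs outside $T$ give $\beta_t^\pm$. Pairs with $j\in T$ and $l\notin T$ give the matrix $\Gamma_t$ with diagonal entries $u_t,v_t$ and off-diagonal entry $w_t$. This proves the formulas for $Y$ and $X$.

The map $\Delta_{jl}$ averages the blocks $T$ and $T'$. If the pair lies outside $T$, it lies inside $T'$, which has size $t+2$. These blocks contribute $\sum_\pm G(\beta_t^\pm,\alpha_{t+2}^\pm,0)$ to (15). If $T$ contains exactly one index of the pair, the block of $T'$ is that of $T$ conjugated by $\sigma_x$. These blocks contribute $G(u_t,v_t,w_t)$. This proves the formula for $H$. ∎

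### 5.2 Proof of Theorem 1(i)

Reductions of this kind are known in general form [16–19]. We give a direct proof that allows a different, unknown $I_i$ for every train. It uses linearization as in [21] and Hayashi's pinching inequality [22]: if $\mathcal P$ is a pinching with at most $V$ blocks, then $\tau\le V\mathcal P(\tau)$ for all $\tau\ge0$.

Fix the sequence $I_i$, and give Eve all photon numbers. Train $i$ has $k$ photons with probability

$$\bar p_k=P_{\rm key}\,p_k(I_{i,\mu})+\sum_xP_x\,p_k(I_{i,x}).$$

Given $k$, the emitted state does not depend on the type or setting. These may therefore be drawn after the attack, from their conditional distribution. Bob's space may be taken to be the one-photon space plus a failure flag.

**Step 1: linearization.** Fix $I=I_i$ and $k$. Write $p=p_k(I_\mu)$, and let $\mathcal L(\rho)$ be the linear part of the expression in (6). By Lemma 1, $c_k(I)=\max_{\mathcal S_k}(\mathcal L-pH)$.

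Let $\tilde H$ be (15) with each $\rho^{jl}$ replaced by $\rho^{jl}+2^{-\kappa}1$ on its $2^{L+1}$-dimensional space. Raising an eigenvalue $y$ by $2^{-\kappa}$ changes $-y\log y$ by an amount in $[-2\cdot2^{-\kappa},\kappa2^{-\kappa}]$. Each term of (15) is a difference of two entropies, so

$$\tilde H\ge H-L^22^L(\kappa+2)2^{-\kappa}\ge H-1/M.$$

Let $\rho_*$ maximize $\mathcal L-p\tilde H$ on $\mathcal S_k$, and put $\tau_{jl}=\rho_*^{jl}+2^{-\kappa}1$. The gradient of $\tilde H$ at $\rho_*$ is given by the operators $K^0_{jl}=\log\tau_{jl}-\log\Delta_{jl}\tau_{jl}$. Concavity of $\log\det$ gives $\mathrm{Tr}K^0_{jl}\le0$. Hence

$$\sum_{j<l}\mathrm{Tr}\,\rho_*^{jl}K^0_{jl}\ge\tilde H(\rho_*)\ge H(\rho_*)-1/M.$$

Obtain $\sigma_{jl}$ from $\Delta_{jl}\tau_{jl}$ by rounding its eigenvalues up to integer powers of $2^{1/M}$. Both $\tau_{jl}$ and $\sigma_{jl}$ have spectrum in $[2^{-\kappa},1]$. Put $K_{jl}=\log\tau_{jl}-\log\sigma_{jl}$, so that $K_{jl}\ge K^0_{jl}-1/M$. First-order optimality of $\rho_*$ now gives, for all $\rho\in\mathcal S_k$,

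$$\mathcal L(\rho)-p\sum_{j<l}\mathrm{Tr}\,\rho^{jl}K_{jl}\le c_k(I)+\frac{2p}M.\tag{16}$$

**Step 2: an exponential moment.** Put $\varphi_i=f_i-2\theta\Lambda^2$ if train $i$ causes a count, and $\varphi_i=0$ otherwise. For each announcement $o$ of that train, define

$$\Theta_o=\begin{cases}2^{\theta\varphi_i}\,\sigma_{jl}^{\theta/2}\tau_{jl}^{-\theta}\sigma_{jl}^{\theta/2}&\text{for a key count with pair }\{j,l\},\\2^{\theta\varphi_i}&\text{otherwise.}\end{cases}$$

For a count, expand $\Theta_o$ in $\theta$. The norms of its exponents sum to at most $y=\frac32\theta\Lambda\ln2<1$. The terms beyond first order thus have norm at most

$$e^y-1-y\le y^2\le2\theta^2\Lambda^2\ln2.$$

Consequently $\Theta_o\le1+\theta\ln2\,(f_i-K)$, where $K=K_{jl}$ for a key count and $K=0$ otherwise.

Let $A_o$ be the Kraus operator of announcement $o$, including the square root of the conditional probability of the type and setting. Put $W_{i,k}=\sum_oA_o^\dagger\Theta_oA_o\ge0$. Let $\omega_{i,k}$ be its largest expectation over states with marginal $\rho_A^{(k)}$. By (16),

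$$\omega_{i,k}\le1+\theta\ln2\,\frac{P_{\rm key}}{\bar p_k}\Big(c_k(I)+\frac{2p}M\Big),\qquad\text{so}\qquad\sum_k\bar p_k\,\omega_{i,k}\le2^{\theta(P_{\rm key}c+2/M)}.$$

Restrict $A$ to the support of $\rho_A^{(k)}$. Semidefinite programming duality gives an operator $\Xi_{i,k}$ on $A$ with $W_{i,k}\le\Xi_{i,k}\otimes1$ and $\mathrm{Tr}\,\rho_A^{(k)}\Xi_{i,k}=\omega_{i,k}$.

Inequalities between positive operators are preserved by tensor products. Given the photon numbers, Alice's marginal is $\bigotimes_i\rho_A^{(k_i)}$ under every attack. Averaging over the independent photon numbers, we obtain

$$\mathbb E\Big\langle\bigotimes_iW_{i,k_i}\Big\rangle\le2^{\theta(MP_{\rm key}c+2)}.\tag{17}$$

**Step 3: a high-entropy subspace.** Fix a record of all photon numbers and announcements. Let $|\Psi\rangle$ be the corresponding unnormalized pure state before the key bits are measured. Eve is given everything except the users' systems of the key counts. The squared norms of these vectors sum to 1 over all records.

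Let $\tau$ and $\sigma$ be the tensor products of the $\tau_{jl}$ and $\sigma_{jl}$ over the key counts. Let $\mathsf Z_{\mathbf z}$ project on Alice's sifted key $\mathbf z$, and let $\Delta$ be the associated dephasing.

The operator $\sigma$ commutes with every $\mathsf Z_{\mathbf z}$ and with $\Delta\tau$, and satisfies $\Delta\tau\le\sigma$. It has at most $V=\kappa M^2+1$ distinct eigenvalues. Let $\mathcal P$ be the pinching by its eigenspaces, and put $F=\mathcal P(\tau)\sigma^{-1}>0$. Then

$$\Delta F\le1,\qquad F^{-\theta}=\sigma^{\theta/2}\mathcal P(\tau)^{-\theta}\sigma^{\theta/2}\le V^\theta\sigma^{\theta/2}\tau^{-\theta}\sigma^{\theta/2}.\tag{18}$$

The last step uses the pinching inequality and the operator monotonicity of $-y^{-\theta}$.

Set

$$r=\sum_i\varphi_i-MP_{\rm key}c-2-\log V-\frac2\theta\log\frac4\varepsilon,$$

and let $\mathsf P$ project on the subspace where $F\ge2^r$. Since $1-\mathsf P\le2^{\theta r}F^{-\theta}$, equations (17) and (18) give

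$$\sum_{\rm records}\|(1-\mathsf P)\Psi\|^2\le(\varepsilon/4)^2.$$

By the Cauchy–Schwarz inequality, replacing every $\Psi$ by $\mathsf P\Psi$ changes the total state by at most $\varepsilon/4$ in trace distance.

Since $\mathsf P\le2^{-r}F$ and $\Delta F\le1$, we have

$$\|\mathsf P\mathsf Z_{\mathbf z}\mathsf P\|=\|\mathsf Z_{\mathbf z}\mathsf P\mathsf Z_{\mathbf z}\|\le2^{-r}.$$

After the replacement, Eve's unnormalized state for each $\mathbf z$ is therefore at most $2^{-r}\mathrm{Tr}_{AB}|\Psi\rangle\langle\Psi|$. This remains true after restricting to successful verification.

**Step 4: hashing.** We use the leftover hash lemma [23] in the following form. If $\rho_{ZE}\le2^{-r}1\otimes\zeta_E$, then hashing to $\ell$ bits leaves trace distance at most $\frac12(2^{\ell-r}\,\mathrm{Tr}\zeta\,\mathrm{Tr}\rho)^{1/2}$ from an ideal key.

Error correction multiplies $\mathrm{Tr}\,\zeta$ by at most $2^{\ell_{\rm EC}}$. Equation (8) says that $\ell\le r-\ell_{\rm EC}-2\log(1/\varepsilon)$. Each record thus contributes at most $\frac\varepsilon2\|\Psi\|^2$. Undoing the replacement in both the real and the ideal state adds at most $\varepsilon/2$. ∎

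### 5.3 Proof of Theorem 1(ii)

Choose $I\in\Omega$ and one point of each $\mathcal A_k$, with values $Y_k,X_k,H_k$. Map this choice to the vector with components

$$\sum_kp_k(I_x)Y_k,\qquad\sum_kp_k(I_x)X_k\quad(\text{for each }x),\qquad\sum_kp_k(I_\mu)H_k.$$

The domain is compact in the product topology. The map is continuous, because Poisson tails are uniformly small on $\Omega$. The convex hull of its image is therefore compact, and by Lemma 1 it contains a point with the given data.

The least last component compatible with given data is a closed convex function of the data. Its conjugate at $(\lambda,-\xi)$ is $c(\lambda,\xi)$. By the Fenchel–Moreau theorem, this function equals $H^*$.

By Carathéodory's theorem, a minimizer is a finite mixture of image points. For each train, draw one of them independently and reveal it to Eve. Use its $I$ as the source error. Eve measures $k$ and applies the attack of Lemma 1. This reproduces the data and has entropy $H^*$.

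The extractable key length is bounded by the smooth min-entropy. By the asymptotic equipartition property [24], this is $MP_{\rm key}H^*+o(M)$. ∎

### 5.4 Proof of Proposition 1

Put $\chi=2w/(u+v)$ and $\zeta=(u-v)/(u+v)$. Then

$$G(u,v,w)=(u+v)\big[\psi(\chi^2+\zeta^2)-\psi(\chi^2)\big],\qquad\psi(y)=\sum_{m\ge1}\frac{y^m}{2m(2m-1)\ln2}.$$

All coefficients of $\psi$ are positive, so

$$G(u,v,w)\ge G(u,v,0),\quad\text{with equality only if }w=0\text{ or }u=v.\tag{19}$$

This proves $s_k\ge s_k^{\rm Y}$.

Define the convex homogeneous functions

$$\Phi(y)=\frac1{L-1}\sum_nG(u_n,v_n,0),\qquad\mathcal E(y)=\frac1{2(L-1)}\sum_{n\not\equiv k}(\sqrt{u_n}-\sqrt{v_n})^2.$$

Then $s_k^{\rm Y}(e)=\min\{\Phi:\mathcal E\le e\}$ and $s_k(1)=\min\Phi$. Let $y$ be any minimizer for $s_k^{\rm Y}(e)$.

First, all entries of $y$ are positive. There is a positive probability vector $y^\circ$ with $\mathcal E(y^\circ)<e$: take $u_n=v_n$ for all $n\not\equiv k$ below $k$, and take $y^\circ_{k+1}$ small. If $y$ had a zero entry, some zero entry would be adjacent to a positive one. A step of size $t$ towards $y^\circ$ would then change $\Phi$ by $-Ct\log(1/t)+O(t)$ with $C>0$. This contradicts minimality.

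The Karush–Kuhn–Tucker conditions therefore give $\xi\ge0$ and $\lambda$ with $\partial_n(\Phi+\xi\mathcal E)=\lambda$ for all $n$. By homogeneity,

$$\lambda=\Phi+\xi\mathcal E\ge\frac{(L-k-1)y_{k+1}}{L-1}>0.$$

Let $n_0=1$ for even $k$ and $n_0=2$ for odd $k$. We claim that $u_{n_0}\ne v_{n_0}$. Otherwise the terms of $\Phi$ and $\mathcal E$ with index $n_0$ have zero gradient. For even $k$, the condition for $y_1$ then gives $\lambda=0$. For odd $k$, the conditions for $y_1$ and $y_2$ make both $\log\frac{2u_1}{u_1+v_1}$ and $\log\frac{2v_1}{u_1+v_1}$ positive. Both cases are impossible.

Now suppose $s_k(e)=s_k^{\rm Y}(e)$, and take a minimizer $(y,w)$ of (10). Then $y$ is a minimizer for $s_k^{\rm Y}(e)$, and (19) is an equality in every term. Hence $w_{n_0}=0<\sqrt{u_{n_0}v_{n_0}}$, and (11) gives $\mathcal E(y)<e$. So $y$ is a local, and hence global, minimizer of $\Phi$. Therefore $s_k(e)=s_k(1)$.

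Finally, $e=0$ forces $y_{k+1}=0$, whereas the minimizers of $\Phi$ are positive. Thus $s_k(0)>s_k(1)$. By compactness, $s_k(e)>s_k(1)$ for small $e$ as well. ∎

### 5.5 Proof of Proposition 2

Take the attack of Theorem 1(ii). Sum the quantities $\alpha_t^\pm,\beta_t^\pm,u_t,v_t,w_t$ over $t$ and the signs. Average over the mixture and over $k$ with weight $p_k(I_\mu)$, and denote this average by $\langle\cdot\rangle$. Divide by $2(L-1)Q_\mu$, and call the results $\alpha,\beta,u,v,w$.

They satisfy the normalization, $w^2\le uv$, and the first condition in (12). Subadditivity gives $H^*/Q_\mu\ge G(\beta,\alpha,0)+G(u,v,w)$. Moreover,

$$\alpha-p(\alpha+u)=\frac1{2Q_\mu}\Big\langle\sum_t\Big(\frac{t-1}{L-1}-p\Big)(a_t+a'_t)\Big\rangle,$$

$$v-p(v+\beta)=\frac1{2Q_\mu}\Big\langle\sum_t\Big(\frac t{L-1}-p\Big)(b_t+b'_t)\Big\rangle.$$

By (3), $a_t+a'_t\le q_k(t-1)$ and $b_t+b'_t\le q_k(t+1)$. The pulses have independent Poisson photon numbers, so $\sum_kp_k(I_\mu)q_k(m)$ is binomial with probability $(1-e^{-2I_\mu/L})/2$. This probability increases with $I_\mu$. Both expressions are therefore at most $\epsilon$. ∎

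### 5.6 The bounds of Section 3

**Tangent planes.** Gibbs' inequality gives

$$G(u,v,0)\ge Au+Bv\qquad\text{if }2^A+2^B\le2.\tag{20}$$

More generally, $G$ lies above each of its tangent planes. Put $d=(u+v)/2-w\ge0$. The tangent plane at a point $(\chi,\zeta)$ with $\varrho=\sqrt{\chi^2+\zeta^2}<1$ gives

$$G\ge(\gamma_0+\gamma_1+\gamma_2)u+(\gamma_0-\gamma_1+\gamma_2)v-2\gamma_2d,$$

where

$$\gamma_0=\frac12\log\frac{1-\varrho^2}{1-\chi^2},\qquad\gamma_1=\frac\zeta{2\varrho}\log\frac{1+\varrho}{1-\varrho},\qquad\gamma_2=\frac\chi{2\varrho}\log\frac{1+\varrho}{1-\varrho}-\frac12\log\frac{1+\chi}{1-\chi}.$$

We use two points with $\zeta>0$:

| $(\chi,\varrho)$ | $\gamma_0$ | $\gamma_1$ | $\gamma_2$ |
|---|---|---|---|
| $(0.95,\,0.986)$ | $-0.90505$ | $0.95697$ | $0.80095$ |
| $(0.79,\,0.95)$ | $-0.97344$ | $1.46777$ | $0.65187$ |

Rounding in the safe direction gives

$$G+1.602\,d\ge0.852\,u-1.062\,v,\tag{21}$$

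$$G+1.304\,d\ge1.146\,u-1.790\,v.\tag{22}$$

**Proof of (14).** We first show that, for $L=16$,

$$H+1.602X\ge g_kY\quad\text{on }\mathcal A_k,\qquad g_k=(1.15-0.16k)_+.\tag{23}$$

For $k=0$ we have $H=Y$ and $X=Y/2$. For $k\ge8$ the claim is trivial.

For $1\le k\le7$, use the variables of (10) and bound each term of $15(H+1.602X)/Y$ as follows.

- For $n\not\equiv k$ and $n<k$, apply (21).
- For $n\equiv k$ and $n<k$, apply (20) with $(A,B)=(0.678,-1.322)$.
- For $n=k$, apply (20) with $A=(16.188-1.338k)/(16-k)$ and $B=-0.599-9.765/k$.
- For $n=k+1$, the term equals $1.801\,u_{k+1}$.

In the third case, $2^A+2^B$ is approximately $1.987,\ 1.975,\ 1.983,\ 1.992,\ 1.990,\ 1.974,\ 1.942$ for $k=1,\dots,7$. So (20) applies.

The resulting coefficients of $y_k$ and $y_{k+1}$ both equal $17.25-2.4k=15g_k$. The coefficient of $y_n$ is $14.954-2.174n$ for $n\not\equiv k$ and $n\le k-1$. It is $11.910-1.740n$ for $n\equiv k$ and $n\le k-2$, a case that needs $k\ge3$. Both are at least $15g_k$, which proves (23).

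Now take $\lambda_\mu=1.06$, $\lambda_\nu=-0.28$, $\xi_\mu=1.602$ and $\xi_\nu=0$. By (23), $c(\lambda,\xi)=0$ provided that

$$1.06-g_k\le0.28\,\frac{p_k(I_\nu)}{p_k(I_\mu)}$$

for all $k$, all $I_\mu\in[1.52,1.68]$ and all $I_\nu\in[2.375,2.625]$.

For $k=0$ the left side is negative. Neither interval contains an integer, so $p_k$ is monotone on each, and the endpoints give:

| $k$ | 1 | 2 | 3 | 4 | 5 | $\ge6$ |
|---|---|---|---|---|---|---|
| $1.06-g_k$ | 0.07 | 0.23 | 0.39 | 0.55 | 0.71 | $\le1.06$ |
| Lower bound on $p_k(I_\nu)/p_k(I_\mu)$ | 0.57 | 0.94 | 1.41 | 1.99 | 2.81 | 3.98 |

For $k\ge3$ the least ratio is $e^{-0.695}(2.375/1.68)^k$, which increases with $k$. The condition holds in every column, so (14) follows from (7) and (9).

**First row of Table 1.** For $k=2$, use (21) for $n=1$ and (20) with $(A,B)=(0.982,-5.35)$ for $n=2$. The coefficients of $y_1,y_2,y_3$ are $12.78$, $12.686$ and $12.713$. Hence

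$$s_2(0.033)\ge\frac{12.686}{15}-1.602\times0.033>0.792.$$

The point $y=(0.145,0.805,0.05)$ has $\mathcal E<0.0328$ and $\Phi<0.778$. Thus $s_2^{\rm Y}(0.033)<0.778$.

**Second row of Table 1.** Use (22), and (20) with $(A,B)=(0.941,-3.644)$. The objective defining $s(p,e,\epsilon)$ is then at least

$$1.146(\alpha+u)-4.790\,\alpha+0.941(\beta+v)-2.731\,v-1.304\,e.$$

The constraints (12) with $p=0.1$ give

$$s(0.1,e,\epsilon)\ge0.667-1.304\,e-8\epsilon.$$

For $\mu^U/L=1.05\times0.106$, the binomial probability in Proposition 2 is below $0.0998$. By Hoeffding's inequality, $\epsilon\to0$ when $\log(1/Q_\mu)=o(L)$. Therefore $\liminf H^*/Q_\mu>0.623$.

For the bound of [9], the photon numbers of counted trains concentrate at $0.106L$. Take a window of $2n_*$ consecutive indices near $0.1L$, with $n_*\to\infty$ and $n_*/L\to0$. In this window set $y_n=0.3/n_*$ for $n\not\equiv k$ and $y_n=0.7/n_*$ for $n\equiv k$. Set $y_n=0$ elsewhere. Then

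$$\mathcal E\to\tfrac12\big(\sqrt{0.27}-\sqrt{0.07}\big)^2<0.033,\qquad\Phi\to G(0.27,0.07,0)+G(0.63,0.03,0)<0.575.$$

The formula of [13] uses only trains with at most two photons, whose share of the counts tends to zero.
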